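\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inte}{\operatorname{int}}

\title[Convexity in the two-phase Stefan problem]{Minkowski addition and convexity in the two-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 80A22, 35D40, 52A40}
\keywords{Stefan problem, convex free boundaries, Minkowski addition, viscosity solutions}

\begin{document}

\begin{abstract}
A compact heater at constant temperature is placed in a medium of constant initial enthalpy. We prove that the regions which have reached a given temperature are superadditive under Minkowski addition of the heaters and addition of the square roots of the times. The heaters need be neither convex nor regular, and the temperature may be any continuous nondecreasing function of the enthalpy. In particular, in the two-phase Stefan problem the liquid around a convex heater is convex at all times and in every dimension. The reverse arrangement behaves differently: we show that a solid below its melting point, filling a convex container with heated wall, can lose its convexity.
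\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

This paper studies whether the interface in the two-phase Stefan problem inherits the convexity of the body that supplies the heat. We begin with the setting.

Let $n\geq 1$, let $\Omega\subset\R^n$ be open and let $K\subset\Omega$ be compact and nonempty. We call $(K,\Omega)$ a \emph{pair} and $K$ the \emph{heater}. The choice $\Omega=\R^n$ is allowed. The enthalpy $e$ and the temperature $u$ satisfy
\begin{equation}\label{stefan}
\begin{cases}
\partial_t e=\Delta u,\quad u=\phi(e) & \text{in } (\Omega\setminus K)\times(0,\infty),\\
u=1 & \text{on } K\times[0,\infty),\\
u=0 & \text{on } (\R^n\setminus\Omega)\times[0,\infty),\\
e=0 & \text{on } (\Omega\setminus K)\times\{0\}.
\end{cases}
\end{equation}
The two-phase Stefan problem, with melting temperature $\theta\in(0,1)$, heat capacities $c_\pm>0$ and latent heat $L>0$, is the case in which $\phi$ is the inverse of the graph
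\begin{equation}\label{two phase}
\beta(r)=\begin{cases}
c_-r & \text{if } 0\leq r<\theta,\\
[c_-\theta,\ c_-\theta+L] & \text{if } r=\theta,\\
c_-\theta+L+c_+(r-\theta) & \text{if } \theta<r\leq 1.
\end{cases}
\end{equation}
The conductivities have been normalized by the Kirchhoff transformation. The liquid occupies $\{u>\theta\}$ and the solid occupies $\{u<\theta\}$. Other choices of $\phi$ give the one-phase problem, problems with several changes of phase, and the porous medium and fast diffusion equations. See \cite{Fr} for weak solutions of the Stefan problem, and \cite{FK} for starshapedness of the melted region in the one-phase case.

For the heat equation in a convex ring, Borell \cite{B82} proved that the superlevel sets of the solution of \eqref{stefan} are convex in space and time; for convexity in the variables $(x,\sqrt t)$ see \cite{B96}. Nonlinear equations were studied by D\'{\i}az and Kawohl \cite{DK} and by Ishige and Salani \cite{IS10,IS11}, and strict convexity by Chen, Ma and Salani \cite{CMS}. The constant initial datum matters, since the heat flow does not preserve quasiconcavity in general \cite{IS08,CW20}. For the one-phase Stefan problem, Chau and Weinkove \cite{CW21} showed that even log-concavity of the temperature can be lost.

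Convexity statements of this kind are the diagonal case of inequalities between solutions in different domains. In the stationary case such inequalities give the Brunn--Minkowski inequality for capacity, due to Borell \cite{B83} for convex bodies; see also \cite{CS}. Convexity of the summands has only recently been removed, by Akman \cite{Ak}; see \cite{CL} for Riesz capacities. Ishige, Liu and Salani \cite{ILS} compared viscosity solutions of parabolic equations in different, possibly nonconvex, domains by a Minkowski convolution in space and time. Their problems have zero boundary data and their convolution uses finite power means.

Our contribution has three parts. First, we prove a Minkowski inequality for \eqref{stefan} which holds for arbitrary compact heaters and at every time. Secondly, we allow every continuous nondecreasing $\phi$, so that free boundaries with latent heat are included. To our knowledge this gives the first general convexity theorem for the interface of the two-phase problem around a heater. Thirdly, we show that the corresponding statement for a solid melting inside a convex container is false.

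\subsection{Assumptions and main result}

Our only structure assumption is the following.
\begin{enumerate}
\item[(H)] For some $E>0$, the function $\phi:[0,E]\to[0,1]$ is continuous and nondecreasing, with $\phi(0)=0$ and $\phi(E)=1$.
\end{enumerate}
We extend $\phi$ to $\R$ by constants. The temperature of \eqref{stefan} is denoted by $u_{K,\Omega}$. It is defined at every point of $\R^n\times[0,\infty)$ in Definition~\ref{def sol}.

\begin{thm}[Superadditivity of the temperature]\label{thm main}
Assume {\rm(H)}. Let $(K_0,\Omega_0)$, $(K_1,\Omega_1)$ and $(K,\Omega)$ be pairs with $K_0+K_1\subset K$ and $\Omega_0+\Omega_1\subset\Omega$, and let $u_0$, $u_1$ and $u$ be their temperatures. Then
\begin{equation}\label{main}
u\Big(x_0+x_1,\ \big(\sqrt{t_0}+\sqrt{t_1}\,\big)^2\Big)\geq\min\big\{u_0(x_0,t_0),\ u_1(x_1,t_1)\big\}
\end{equation}
for all $x_0,x_1\in\R^n$ and $t_0,t_1\geq0$.
\end{thm}

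The time on the left cannot be lowered. Indeed, for the heat equation with $K=\{0\}$ and $\Omega=\R$, the temperature is a strictly decreasing function of $|x|/\sqrt t$.

The proof has two steps. We first treat smooth $\phi$ with $\phi'>0$, and show that the supremum of the right hand side of \eqref{main} is a viscosity subsolution. This is the envelope method of Alvarez, Lasry and Lions \cite{ALL}, in the space-time form of \cite{IS10,ILS}. The computation at interior maximizers is of the type used in \cite{B82,IS10}. For smooth $\phi$ and convex data, the convexity of level sets is close to the results of \cite{IS10}, and we do not claim it as new. For nonconvex heaters, however, a maximizer can lie at $t_0=0$, where $u_0$ is discontinuous. We do not exclude such maximizers. We observe instead that there the convolution is touched from below by a translate of the other solution.

The second step is the passage to general $\phi$ and general sets. We use Duvaut's transformation \cite{Du}, that is, the time integral of $u$. It is convex in $t$, and this carries \eqref{main} to the limit at every point, without any continuity estimate for the temperature.

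\subsection{Applications to convexity of the interface}

For $0<\ell<1$ set
\[
A_\ell(K,\Omega;t)=\{x\in\R^n:\ u_{K,\Omega}(x,t)\geq\ell\},\qquad A_\ell(K;t)=A_\ell(K,\R^n;t).
\]

\begin{thm}[Convexity around a convex heater]\label{thm convex}
Assume {\rm(H)}. Let $(K,\Omega)$ be a pair of convex sets, $u=u_{K,\Omega}$ and $0<\ell<1$.
\begin{enumerate}
\item[(i)] The sets $\{(x,\tau):u(x,\tau^2)\geq\ell\}$ and $\{(x,\tau):u(x,\tau^2)>\ell\}$ are convex subsets of $\R^n\times[0,\infty)$.
\item[(ii)] If $\Omega=\R^n$, then for every $t\geq0$ the set $A_\ell(K;t)$ is bounded and $\{u(\cdot,t)=\ell\}$ has measure zero.
\end{enumerate}
In particular, in the two-phase problem \eqref{two phase} the liquid together with the heater is convex at all times, and for $\Omega=\R^n$ no mushy region forms.
\end{thm}

By (i), the support function of the melted region is concave in $\sqrt t$. Hence, for each fixed normal direction, $\sqrt t$ times the speed of the interface is nonincreasing.

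\begin{cor}[Inequalities for the melted volume]\label{cor volume}
Assume {\rm(H)} and let $0<\ell<1$.
\begin{enumerate}
\item[(i)] For pairs as in Theorem~{\rm\ref{thm main}} and $\sqrt t=\sqrt{t_0}+\sqrt{t_1}$,
\[
|A_\ell(K,\Omega;t)|^{1/n}\geq|A_\ell(K_0,\Omega_0;t_0)|^{1/n}+|A_\ell(K_1,\Omega_1;t_1)|^{1/n}.
\]
\item[(ii)] If $K$ is a convex body and $B$ is a closed ball of the same mean width, then $|A_\ell(K;t)|\leq|A_\ell(B;t)|$ for all $t\geq0$.
\end{enumerate}
\end{cor}

Now reverse the arrangement. Let the solid fill a bounded smooth domain $G$, with $e=0$ in $G$ initially and $u=1$ on $\partial G$. We call this the \emph{container problem}. It is \eqref{stefan} for a heater which has $G$ as a cavity. For the heat equation and convex $G$, the function $1-u(\cdot,t)$ is log-concave \cite{BL}, so all the sets $\{u(\cdot,t)<\ell\}$ are convex. Unlike Borell's theorem, this does not survive a change of phase.

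\begin{thm}[Loss of convexity in a convex container]\label{thm loss}
Let $n\geq2$, $0<\theta<1$ and $c_\pm>0$, and let $\phi$ be given by \eqref{two phase}. For every sufficiently large $L$ there exist a bounded smooth convex domain $G\subset\R^n$, a time $t>0$ and points $P_1,P_2,P_3\in G$ with $P_2\in[P_1,P_3]$, such that the temperature of the container problem satisfies
\[
u(P_1,t)<\theta,\qquad u(P_3,t)<\theta,\qquad u(P_2,t)>\theta.
\]
\end{thm}

The initial undercooling $\theta$ may be arbitrarily small. The example is a thin wedge, in which the problem is almost one-dimensional. Slowly varying domains were used in a similar way by Wang \cite{Wa} for the mean curvature equation. The mechanism here is that warming the solid delays the front by a bounded time $t_*>0$. The front then advances like $\sqrt{t-t_*}$, which is strictly concave in $\sqrt t$.

\section{Preliminaries}

\subsection{Smooth problems}

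A pair $(K,\Omega)$ is \emph{regular} if $\Omega$ is bounded with smooth boundary and $K$ is the closure of an open set with smooth boundary. We say that $\phi$ is \emph{regular} if it satisfies (H), is smooth on $[0,E]$, and has $\phi'>0$ there. Every $\phi$ satisfying (H) is a uniform limit of regular ones. For regular $\phi$ we put $\beta=\phi^{-1}$ and $b=\beta'$, and the equation becomes
\begin{equation}\label{smooth eq}
b(u)\,\partial_tu=\Delta u .
\end{equation}
The following standard facts are justified in Appendix~\ref{sec:app}.

\begin{lem}[Classical solutions]\label{lem smooth}
Let $\phi$ and $(K,\Omega)$ be regular, and let $D=\Omega\setminus K$. Then \eqref{stefan} has a solution $u:\R^n\times[0,\infty)\to[0,1]$ such that:
\begin{enumerate}
\item[(i)] $u$ is continuous off $\partial K\times\{0\}$, hence upper semicontinuous everywhere;
\item[(ii)] $u$ is smooth in $D\times[0,\infty)$, and smooth with bounded derivatives in $\ol D\times[\delta,\infty)$ for each $\delta>0$;
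\item[(iii)] in $D\times(0,\infty)$ we have $u<1$ and $\partial_tu\geq0$, with $\partial_tu>0$ wherever $u>0$.
\end{enumerate}
\end{lem}

We use viscosity solutions as in \cite{CIL}. Thus an upper semicontinuous function $U$ with values in $[0,1]$ is a subsolution of \eqref{smooth eq} if $b(U)\partial_t\varphi\leq\Delta\varphi$ at every point where a smooth function $\varphi$ touches $U$ from above.

\subsection{Derivatives of convex functions}

We write $\partial_t^+$ for the right derivative in time.

\begin{lem}[Stability of the inequality]\label{lem limit}
Let $w^k:\R^n\times[0,\infty)\to\R$ be convex in $t$, with $u^k=\partial_t^+w^k\in[0,1]$. Suppose that $w^k\to w$ pointwise, and let $u=\partial_t^+w$. Then
\begin{equation}\label{slopes}
\limsup_{k\to\infty}u^k(x,t)\leq u(x,t)\leq\liminf_{k\to\infty}u^k(x,t')\qquad\text{for }0\leq t<t'.
\end{equation}
Moreover, if three such sequences $u_0^k,u_1^k,u^k$ satisfy \eqref{main}, so do $u_0,u_1,u$.
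\end{lem}

\begin{proof}
For $0<h\leq t'-t$, convexity gives
\[
u^k(x,t)\leq\frac{w^k(x,t+h)-w^k(x,t)}{h}\leq u^k(x,t').
\]
Letting $k\to\infty$ and then $h\to0$ yields \eqref{slopes}. Next take $t_i'>t_i$ and $t'=(\sqrt{t_0'}+\sqrt{t_1'})^2$. By \eqref{slopes},
\[
u(x_0+x_1,t')\geq\limsup_{k}u^k(x_0+x_1,t')\geq\liminf_k\min_iu_i^k(x_i,t_i')\geq\min_iu_i(x_i,t_i).
\]
Since $u$ is right continuous in $t$, we may let $t_i'\downarrow t_i$.
\end{proof}

\section{Integration in time}

Formally, $w(x,t)=\int_0^tu(x,r)\,dr$ satisfies $\Delta w=e$. Therefore
\begin{equation}\label{duvaut}
\begin{cases}
\partial_tw=\phi(\Delta w) & \text{in }(\Omega\setminus K)\times(0,\infty),\\
w=t & \text{on }K\times[0,\infty),\\
w=0 & \text{on }\big((\R^n\setminus\Omega)\times[0,\infty)\big)\cup\big(\R^n\times\{0\}\big).
\end{cases}
\end{equation}
The operator is continuous, degenerate elliptic and independent of $(x,t,w)$. Hence the comparison principle holds on every bounded cylinder: a subsolution which lies below a supersolution on the parabolic boundary does so everywhere. See \cite[Theorem 8.2]{CIL} and its proof.

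\begin{lem}[The integrated problem]\label{lem duvaut}
Assume {\rm(H)} and let $(K,\Omega)$ be regular. Then \eqref{duvaut} has a unique continuous viscosity solution $w=w_{K,\Omega}$, and the following hold.
\begin{enumerate}
\item[(i)] If regular $\phi_k$ converge uniformly to $\phi$ and $u^k$ are the solutions in Lemma~{\rm\ref{lem smooth}}, then $w^k=\int_0^tu^k\,dr\to w$ locally uniformly.
\item[(ii)] $w$ is convex in $t$ and $0\leq\partial_t^+w\leq1$.
\item[(iii)] $0\leq\Delta w(\cdot,t)\leq\Delta w(\cdot,t')\leq E$ as distributions in $\Omega\setminus K$, for $t\leq t'$.
\item[(iv)] $w_{K,\Omega}$ is nondecreasing in $K$ and in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Integrating the equation for $u^k$ gives $\Delta w^k=\phi_k^{-1}(u^k)$. So $w^k$ solves \eqref{duvaut} classically with $\phi_k$ in place of $\phi$, and it satisfies (ii) and (iii) by Lemma~\ref{lem smooth}. By (ii), (iii) and the gradient estimate for Poisson's equation, the $w^k$ are uniformly Lipschitz on $\R^n\times[0,T]$ for each $T$. Every subsequential limit is a viscosity solution of \eqref{duvaut}, and the comparison principle gives uniqueness. This proves (i)--(iii). If $K\subset K'$ and $\Omega\subset\Omega'$, comparison in $\Omega\setminus K'$ gives (iv).
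\end{proof}

\begin{defi}\label{def sol}
For an arbitrary pair $(K,\Omega)$ we set
\begin{equation}\label{general w}
w_{K,\Omega}=\inf_{K'}\sup_{\Omega'}w_{K',\Omega'},\qquad u_{K,\Omega}=\partial_t^+w_{K,\Omega},
\end{equation}
where $(K',\Omega')$ runs over the regular pairs with $K\subset\inte K'$ and $\ol{\Omega'}\subset\Omega$.
\end{defi}

By Lemma~\ref{lem duvaut}(iv), the supremum is a pointwise limit along any exhaustion of $\Omega$, and the infimum is a pointwise limit along any sequence of neighborhoods shrinking to $K$. Thus properties (ii)--(iv) hold for all pairs. By (iii), the convergence is locally uniform in $\Omega\setminus K$. For a regular pair we may use parallel sets, for which the Lipschitz bounds are uniform, so \eqref{general w} gives back the solution of Lemma~\ref{lem duvaut}.

The construction commutes with rigid motions, and
\begin{equation}\label{scaling}
u_{\lambda K,\lambda\Omega}(\lambda x,\lambda^2t)=u_{K,\Omega}(x,t)\qquad\text{for }\lambda>0.
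\end{equation}

\begin{rmk}
The usual weak solution of the Stefan problem is constructed by the same regularization of $\phi$; see \cite{Fr}. By Lemma~\ref{lem duvaut}(i) and \eqref{slopes}, $u_{K,\Omega}$ is its representative that is right continuous in time. For $\phi(e)=e$, the value $u_{K,\Omega}(x,t)$ is the probability that Brownian motion with generator $\Delta$, started at $x$, visits $K$ during $[0,t]$ before leaving $\Omega$.
\end{rmk}

\section{The Minkowski convolution}

\subsection{A key lemma}

Let $\phi$, $(K_0,\Omega_0)$ and $(K_1,\Omega_1)$ be regular, and let $u_0,u_1$ be given by Lemma~\ref{lem smooth}. Define
\begin{equation}\label{convolution}
U(x,t)=\sup\Big\{\min\{u_0(x_0,t_0),u_1(x_1,t_1)\}:\ x_0+x_1=x,\ \sqrt{t_0}+\sqrt{t_1}=\sqrt t\Big\}.
\end{equation}
The $u_i$ are upper semicontinuous and vanish outside the bounded sets $\Omega_i$. Hence the supremum is attained and $U$ is upper semicontinuous. Moreover $U=0$ for $x\notin\Omega_0+\Omega_1$, and $U(\cdot,0)$ is the characteristic function of $K_0+K_1$.

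\begin{lem}[Subsolution property]\label{lem key}
The function $U$ is a viscosity subsolution of \eqref{smooth eq} in $\big(\R^n\setminus(K_0+K_1)\big)\times(0,\infty)$.
\end{lem}

We first deduce the main theorem from this lemma.

\begin{proof}[Proof of Theorem~{\rm\ref{thm main}}]
\textbf{Step 1.} Suppose that $\phi$ and the three pairs are regular, and that $K_0+K_1\subset\inte K$. Let $D=\Omega\setminus K$. Fix $\delta>0$ and put $u^\delta(x,t)=u(x,t+\delta)$. By Lemma~\ref{lem smooth}(ii) we can choose
\[
C>\operatorname{Lip}(1/b)\,\sup_{\ol D\times[0,\infty)}|\Delta u^\delta|.
\]
Suppose that $e^{-Ct}(U-u^\delta)$ is somewhere positive in $\ol D\times[0,\infty)$. Then it attains a maximum $m>0$. We have $u^\delta=1$ on $\partial K$, while $U=0$ on $\partial\Omega$ and on $\ol D\times\{0\}$. So the maximum point lies in $D\times(0,\infty)$, and $u^\delta+me^{Ct}$ touches $U$ from above there. At that point, Lemma~\ref{lem key} and the equation for $u^\delta$ give
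\[
C(U-u^\delta)\leq\Big(\frac1{b(U)}-\frac1{b(u^\delta)}\Big)\Delta u^\delta<C(U-u^\delta),
\]
which is absurd. Hence $U\leq u^\delta$ in $\ol D\times[0,\infty)$. The same is obvious for $x\notin D$. Letting $\delta\to0$ gives \eqref{main}.

\smallskip
\noindent\textbf{Step 2.} For pairs as in Step 1 and general $\phi$, we approximate $\phi$ by regular functions and apply Lemmas~\ref{lem duvaut}(i) and~\ref{lem limit}.

\smallskip
\noindent\textbf{Step 3.} Let the pairs be arbitrary. Fix compact smooth neighborhoods $K_i'\subset\Omega_i$ of $K_i$ and $K'\subset\Omega$ of $K$, with $K_0'+K_1'\subset\inte K'$. Exhaust $\Omega_i$ by smooth relatively compact open sets $\Omega_i^j\supset K_i'$. Since $\Omega_0^j+\Omega_1^j$ is relatively compact in $\Omega$, we can exhaust $\Omega$ in the same way by sets $\Omega^j\supset K'\cup(\Omega_0^j+\Omega_1^j)$. By Step 2 and Lemma~\ref{lem limit}, inequality \eqref{main} holds for the right derivatives of the three inner suprema in \eqref{general w}. Finally we shrink $K'$ to $K$ and $K_i'$ to $K_i$, keeping $K_0'+K_1'\subset\inte K'$, and apply Lemma~\ref{lem limit} once more.
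\end{proof}

\subsection{Proof of the key lemma}

Let $\varphi$ touch $U$ from above at $(x,t)$, where $x\notin K_0+K_1$ and $t>0$. Put $\ell=U(x,t)$. We must show that
\begin{equation}\label{goal}
b(\ell)\,\partial_t\varphi(x,t)\leq\Delta\varphi(x,t).
\end{equation}
This is clear if $U\geq\ell$ near $(x,t)$, since then $\varphi$ has a local minimum. So we may assume that $\ell>0$. Let $(x_0,t_0)$ and $(x_1,t_1)$ attain the supremum in \eqref{convolution}, numbered so that
\[
u_0(x_0,t_0)\geq u_1(x_1,t_1)=\ell .
\]
If $\ell=1$, Lemma~\ref{lem smooth}(iii) gives $x_i\in K_i$ for both $i$, which is excluded. Thus $0<\ell<1$, and so $x_1\in\Omega_1\setminus K_1$ and $t_1>0$. There are three cases.

\smallskip
\noindent\textbf{Case 1.} Suppose that $t_0=0$. Then $t_1=t$ and $u_0(x_0,0)=1$. Hence $U(y,r)\geq u_1(y-x_0,r)$ for all $(y,r)$, with equality at $(x,t)$. So $\varphi$ touches a classical solution of \eqref{smooth eq} from above, and \eqref{goal} follows.

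\smallskip
\noindent\textbf{Case 2.} Suppose that $t_0>0$ and $u_0(x_0,t_0)>\ell$. Moving $(x_0,t_0)$ slightly and keeping $(x_1,t_1)$ fixed, we see that $U\geq\ell$ near $(x,t)$. This gives \eqref{goal}.

\smallskip
\noindent\textbf{Case 3.} Suppose that $t_0>0$ and $u_0(x_0,t_0)=\ell$. Put $\tau_i=\sqrt{t_i}$, $\tau=\tau_0+\tau_1$, and
\[
v_i(y,\sigma)=u_i(y,\sigma^2),\qquad\psi(y,\sigma)=\varphi(y,\sigma^2).
\]
The function $v_i$ is smooth near $z_i=(x_i,\tau_i)$. For small $\zeta_0,\zeta_1\in\R^{n+1}$,
\begin{equation}\label{touch}
\psi(z_0+z_1+\zeta_0+\zeta_1)\geq\min\{v_0(z_0+\zeta_0),\ v_1(z_1+\zeta_1)\},
\end{equation}
with equality for $\zeta_0=\zeta_1=0$. Below, derivatives of $v_i$ are taken at $z_i$ and those of $\psi$ at $z_0+z_1$. We write $\nabla$ for the spatial gradient and $d$ for the full differential. By Lemma~\ref{lem smooth}(iii), $\omega_i:=\partial_\sigma v_i>0$. Define
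\[
\frac1\omega=\frac1{\omega_0}+\frac1{\omega_1},\qquad a_i=\frac{\omega}{\omega_i},
\]
so that $a_i>0$ and $a_0+a_1=1$.

If $dv_0(\zeta_0)=dv_1(\zeta_1)$, then \eqref{touch}, applied to small multiples of $\pm(\zeta_0,\zeta_1)$, shows that $d\psi(\zeta_0+\zeta_1)$ equals this common value. Taking one of the increments equal to zero gives $\ker dv_i\subset\ker d\psi$. Taking $\zeta_i=(0,1/\omega_i)$ gives $\partial_\sigma\psi=\omega$. Therefore
\begin{equation}\label{first order}
d\psi=a_0\,dv_0=a_1\,dv_1 .
\end{equation}

Fix $\xi\in\R^n$ and set
\[
q_i=a_i^2\la\nabla^2v_i\,\xi,\xi\ra,\qquad q=a_0q_0+a_1q_1,\qquad\eta_i=\frac{q-q_i}{\omega_i}.
\]
Then $\eta_0+\eta_1=0$. For $\zeta_i=(ra_i\xi,\ r^2\eta_i/2)$ we thus have $\zeta_0+\zeta_1=(r\xi,0)$, and by \eqref{first order}
\[
v_i(z_i+\zeta_i)=\ell+r\la\nabla\psi,\xi\ra+\frac{r^2}2\,q+o(r^2)\qquad(i=0,1).
\]
Now \eqref{touch} yields $\la\nabla^2\psi\,\xi,\xi\ra\geq q$. We sum over an orthonormal basis, and use \eqref{smooth eq} and the Cauchy--Schwarz inequality:
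\[
\Delta\varphi\geq\sum_ia_i^3\Delta v_i
=b(\ell)\sum_i\frac{a_i^3\omega_i}{2\tau_i}
=\frac{b(\ell)\,\omega}2\sum_i\frac{a_i^2}{\tau_i}
\geq\frac{b(\ell)\,\omega}{2\tau}
=b(\ell)\,\partial_t\varphi .
\]
This is \eqref{goal}, and Lemma~\ref{lem key} is proved. \qed

\begin{rmk}
The coefficient $b$ enters only through its value at the single level $\ell$. This is why no concavity condition on $\phi$ is needed.
\end{rmk}

\section{Applications and a counterexample}

\subsection{Convex heaters}

\begin{proof}[Proof of Theorem~{\rm\ref{thm convex}}]
(i) For $0<\lambda<1$ we have $(1-\lambda)K+\lambda K=K$, and likewise for $\Omega$. Theorem~\ref{thm main} and \eqref{scaling} give
\[
u\Big((1-\lambda)x_0+\lambda x_1,\ \big((1-\lambda)\tau_0+\lambda\tau_1\big)^2\Big)\geq\min\{u(x_0,\tau_0^2),u(x_1,\tau_1^2)\}.
\]

(ii) Let $K\subset\{|x|<R\}$, $T>0$ and $\vep>0$. Choose $\mu>0$ such that $\phi(r)\leq\vep+\mu r$ for $r\geq0$. For each unit vector $\nu$, the function
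\[
\vep t+T\exp\big(\mu t+R-\la x,\nu\ra\big)
\]
is a supersolution of \eqref{duvaut} up to time $T$, for every regular pair whose heater lies in $\{|x|<R\}$. Since $\vep$ is arbitrary, $w_{K,\R^n}(x,t)\to0$ as $|x|\to\infty$. As $u(x,t)\leq w_{K,\R^n}(x,t+1)$, the same holds for $u$. So $A_\ell(K;t)$ is bounded.

By Lemma~\ref{lem duvaut}(iii), the difference quotients of $w_{K,\R^n}$ in time are subharmonic in $\R^n\setminus K$. So is their decreasing limit $u(\cdot,t)$. By the three lines theorem for bounded subharmonic functions,
\[
N(r)=\sup\{u(x,t):\ \la x,\nu\ra=r\}
\]
is convex for $r>\max_K\la\cdot,\nu\ra$. Since $N(r)\to0$ as $r\to\infty$, it cannot equal $\ell$ on an interval. The convex sets $\{u(\cdot,t)>\ell\}$ and $\{u(\cdot,t)\geq\ell\}$, which contain $K$, therefore have the same support function. Their difference has measure zero.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor volume}}]
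By Theorem~\ref{thm main},
\[
A_\ell(K,\Omega;t)\supset A_\ell(K_0,\Omega_0;t_0)+A_\ell(K_1,\Omega_1;t_1).
\]
These are nonempty Borel sets, so (i) follows from the Brunn--Minkowski inequality.

For (ii), let $B$ be centered at the origin and let $\lambda>1$. By Hadwiger's theorem \cite[Section 3.3]{Sch}, suitable averages of rotated copies of $K$ converge to $B$. So there are rotations $\rho_1,\dots,\rho_m$ with $\frac1m\sum_i\rho_iK\subset\lambda B$. Repeated use of Theorem~\ref{thm main}, together with \eqref{scaling} and monotonicity in time, gives
\[
\frac1m\sum_i\rho_iA_\ell(K;t)\subset A_\ell(\lambda B;t)\subset\lambda A_\ell(B;t).
\]
By the Brunn--Minkowski inequality, $|A_\ell(K;t)|\leq\lambda^n|A_\ell(B;t)|$. We let $\lambda\to1$.
\end{proof}

\subsection{Melting of a slab}\label{sec:slab}

For the rest of this section $\phi$ is given by \eqref{two phase}, and $c=\min\{c_-,c_+\}$. Let $w(y,t)$ and $u(y,t)$ solve the container problem in the interval $(0,2)$. We choose the regular approximations so that $\beta_k=\phi_k^{-1}$ satisfies $\beta_k'\geq c$, and $\beta_k=\beta$ outside $(\theta-1/k,\theta+1/k)$.

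By uniqueness and Lemma~\ref{lem duvaut}(iii), $u(\cdot,t)$ is convex and symmetric about $y=1$. For $t>0$ it tends to $1$ as $y\to0$, because $u\geq w/t$. If $0\leq\zeta\in C_c^\infty(0,2)$ and $t<t'$, then
\[
c\int\zeta\,\big(u^k(\cdot,t')-u^k(\cdot,t)\big)\leq\int\zeta''\,\big(w^k(\cdot,t')-w^k(\cdot,t)\big)\leq(t'-t)\,\|\zeta''\|_{L^1}.
\]
By \eqref{slopes}, Fatou's lemma and convexity in $y$, it follows that $u(y,\cdot)$ has no jumps and that $u(y,0)=0$. Thus $u$ is continuous in $(0,2)\times[0,\infty)$. By \eqref{slopes} and monotonicity, $u^k\to u$ locally uniformly there. Consequently $w_{yy}=\beta(u)$ where $u\neq\theta$, and in the open set $\{u<\theta\}$ the function $u$ is a smooth solution of $c_-u_t=u_{yy}$.

Let $T^*=\sup\{t:u(1,t)<\theta\}>0$. By convexity, for $0<t<T^*$ there is a unique $s(t)\in(0,1)$ with $u(s(t),t)=\theta$. The function $s$ is nondecreasing, with $u>\theta$ on $(0,s(t))$ and $u<\theta$ on $(s(t),1]$. We introduce the flux into the solid and its remaining heat deficit,
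\[
q(t)=-u_y(s(t)+,t)>0,\qquad M(t)=c_-\int_0^1(\theta-u)_+\,dy .
\]

\begin{lem}[Balance laws]\label{lem balance}
For $0\leq r<t<T^*$,
\begin{equation}\label{deficit}
M(r)-M(t)=\int_r^tq,\qquad M(t)\leq M(r)\,e^{-(t-r)/c_-},
\end{equation}
\begin{equation}\label{deficit2}
M(t)\geq\frac{c_-\theta}2-t,
\end{equation}
and
\begin{equation}\label{moment}
\frac L2\,s(t)^2+c_+\int_0^{s(t)}y\,(u-\theta)\,dy=(1-\theta)\,t-\int_0^ts\,q .
\end{equation}
\end{lem}

\begin{proof}
The equation in the solid and $u_y(1,t)=0$ give
\begin{equation}\label{solid}
q=c_-\int_s^1u_t\,dy,\qquad u(1,t)=\theta+sq-c_-\int_s^1y\,u_t\,dy .
\end{equation}
Since $u_t\geq0$, these can be integrated in time by Tonelli's theorem. The first gives the identity in \eqref{deficit}. By convexity, $q\geq\theta-u(1,t)\geq M/c_-$, which gives the exponential bound.

Next, $w(0,t)=t$ and $w_y(1,t)=0$, so
\begin{equation}\label{moment0}
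\int_0^1y\,\beta(u)\,dy=\int_0^1y\,w_{yy}\,dy=t-w(1,t).
\end{equation}
The left hand side equals
\[
c_-\int_0^1y\min\{u,\theta\}\,dy+\frac L2s^2+c_+\int_0^sy\,(u-\theta)\,dy .
\]
By the second identity in \eqref{solid},
\[
w(1,t)=\theta t+\int_0^tsq-c_-\int_0^1y\min\{u,\theta\}\,dy .
\]
Substitution gives \eqref{moment}. Finally, \eqref{moment0} shows that $c_-\int_0^1y\min\{u,\theta\}\,dy\leq t$. Since $M\geq c_-\int_0^1y\,(\theta-u)_+\,dy$, we obtain \eqref{deficit2}.
\end{proof}

\begin{lem}[The front is not convex in $\sqrt t$]\label{lem front}
Put $\sigma(\tau)=s(\tau^2)$. If $L$ is large enough, there are $0<\tau_1<\tau_2<\tau_3<\sqrt{T^*}$ with $2\tau_2=\tau_1+\tau_3$ and
\[
2\sigma(\tau_2)>\sigma(\tau_1)+\sigma(\tau_3).
\]
\end{lem}

\begin{proof}
We first fix some constants which do not depend on $L$:
\[
t_0=\frac{c_-\theta}4,\quad\tau_1=\sqrt{t_0+c_-},\quad
C_1=\frac{c_-\theta}{1-\theta}\int_0^\infty\frac{e^{-r/c_-}}{2\sqrt r}\,dr,\quad
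C_2=\frac{t_0^{3/2}}{8\tau_1}.
\]
Choose $\tau_2>\max\{\tau_1,4C_1/C_2\}$, and let $\tau_3=2\tau_2-\tau_1$ and $T=\tau_3^2$. Put $\kappa=\sqrt{2(1-\theta)/L}$, which tends to $0$ as $L\to\infty$.

By \eqref{moment}, $s(t)\leq\kappa\sqrt t$. If $\kappa\sqrt T\leq1/2$, comparison with $\theta e^{-\pi^2t/c_-}\cos\pi(y-1)$ on $(1/2,3/2)$ gives
\[
\theta-u(1,t)\geq\theta e^{-\pi^2t/c_-}\qquad\text{for }t<\min\{T,T^*\}.
\]
Hence $T^*>T$.

Write $s(t)^2=\kappa^2(t-\rho(t))$. By \eqref{moment},
\[
(1-\theta)\rho(t)=\int_0^tsq+c_+\int_0^{s(t)}y\,(u-\theta)\,dy .
\]
From \eqref{deficit} and $M(0)=c_-\theta$ we get
\[
\int_0^tsq\leq\kappa\int_0^t\sqrt r\,q(r)\,dr=\kappa\int_0^t\frac{M(r)-M(t)}{2\sqrt r}\,dr\leq(1-\theta)\,C_1\kappa .
\]
Thus, for small $\kappa$,
\begin{equation}\label{rho upper}
0\leq\rho(t)\leq C_1\kappa+\frac{c_+\kappa^2T}2\leq2C_1\kappa\qquad(0<t\leq T).
\end{equation}
In particular $s(t_0)\geq\kappa\sqrt{t_0}/2$ for small $\kappa$. By \eqref{deficit2} we have $M(t_0)\geq t_0$, so \eqref{deficit} gives
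\begin{equation}\label{rho lower}
\rho(\tau_1^2)\geq s(t_0)\int_{t_0}^{t_0+c_-}q\geq s(t_0)\,(1-e^{-1})\,t_0\geq\frac{\kappa\,t_0^{3/2}}4 .
\end{equation}

Now let $\delta(\tau)=\tau-\sigma(\tau)/\kappa$. Then $\rho(\tau^2)/(2\tau)\leq\delta(\tau)\leq\rho(\tau^2)/\tau$. By \eqref{rho upper} and \eqref{rho lower},
\[
2\delta(\tau_2)\leq\frac{4C_1\kappa}{\tau_2}<C_2\kappa\leq\delta(\tau_1)\leq\delta(\tau_1)+\delta(\tau_3).
\]
This is the required inequality.
\end{proof}

\subsection{Convex containers}

\begin{proof}[Proof of Theorem~{\rm\ref{thm loss}}]
Let $w$ be as in Section~\ref{sec:slab}. The container problem in the interval $(-a,a)$ is solved by
\[
w^a(y,t)=a^2w(1+y/a,\ t/a^2),\qquad u^a=\partial_t^+w^a .
\]
Put $a_j=1/\tau_j$ and $H_j=a_j(1-\sigma(\tau_j))$. Then $u^{a_j}(y,1)<\theta$ for $|y|<H_j$, and $u^{a_j}(y,1)>\theta$ for $H_j<|y|<a_j$. With $\lambda=\tau_1/(2\tau_2)$, Lemma~\ref{lem front} gives
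\[
a_2=\lambda a_1+(1-\lambda)a_3,\qquad H_2<\lambda H_1+(1-\lambda)H_3 .
\]
We can therefore choose $y_1\in(0,H_1)$ and $y_3\in(0,H_3)$ so that $y_2=\lambda y_1+(1-\lambda)y_3$ lies in $(H_2,a_2)$. By continuity, for some $t_*>1$,
\begin{equation}\label{three}
u^{a_1}(y_1,t_*)<\theta,\qquad u^{a_3}(y_3,t_*)<\theta,\qquad u^{a_2}(y_2,1)>\theta .
\end{equation}

Write points of $\R^n$ as $(z,y)$ with $z\in\R^{n-1}$. Let $\chi$ be a smooth convex function which vanishes on $(-\infty,-a_3/2]$ and has $\chi(0)=1$. Define
\[
G_1=\big\{(z,y):\ \chi(y-z_1)+\chi(-y-z_1)+\chi\big(|z|^2-a_1^2-a_3\big)<1\big\}.
\]
This is a bounded smooth convex domain. For $z$ near the segment $[a_3e_1,a_1e_1]$ it coincides with the wedge $\{|y|<z_1\}$. Let $G_\vep=\{(z,y):(\vep z,y)\in G_1\}$, and let $w_\vep$ and $u_\vep$ solve the container problem in $G_\vep$. We claim that
\begin{equation}\label{thin}
w_\vep(ae_1/\vep,\ y,\ t)\to w^a(y,t)\quad\text{as }\vep\to0,\qquad\text{for }a_3\leq a\leq a_1,\ |y|<a .
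\end{equation}

Fix $R,T>0$ and $\eta\in(0,a)$, and put $z'=z-ae_1/\vep$. For small $\vep$, the part of $G_\vep$ over $\{|z'|\leq R\}$ lies between the slabs $\{|y|<a-\eta\}$ and $\{|y|<a+\eta\}$. The function $\phi$ is Lipschitz with constant $1/c$. So adding
\[
g=\frac T{R^2}\Big(|z'|^2+\frac{2nt}c\Big)
\]
to a solution of $\partial_tw=\phi(\Delta w)$ produces a supersolution. Moreover $g\geq T$ for $|z'|=R$. All our solutions take values in $[0,t]$, and each equals $t$ on the wall of its container. The comparison principle therefore gives
\[
w^{a+\eta}-g\leq w_\vep\leq w^{a-\eta}+g\qquad\text{for }|z'|\leq R,\ |y|<a-\eta,\ t\leq T .
\]
Letting $\vep\to0$, then $R\to\infty$ and $\eta\to0$, we obtain \eqref{thin}.

Set $P_j=(a_je_1/\vep,\ y_j)\in G_\vep$, so that $P_2=\lambda P_1+(1-\lambda)P_3$. By \eqref{thin}, \eqref{slopes} and \eqref{three},
\[
\limsup_{\vep\to0}u_\vep(P_j,t_*)<\theta\quad(j=1,3),\qquad\liminf_{\vep\to0}u_\vep(P_2,t_*)>\theta .
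\]
The theorem follows with $G=G_\vep$ for small $\vep$.
\end{proof}

\appendix

\section{The regularized problem}\label{sec:app}

We justify Lemma~\ref{lem smooth}. In this appendix $\phi$ is extended smoothly to $\R$, with $\phi'$ bounded between positive constants.

\subsection{Existence}

Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $(-\infty,1]$ and $\eta=E$ on $[2,\infty)$. Consider $\partial_te=\operatorname{div}(\phi'(e)\nabla e)$ in $D\times(0,\infty)$, with $e=\eta(jt)$ on $\partial K$ and $e=0$ on the rest of the parabolic boundary. The equation is uniformly parabolic and the data are compatible, so there is a smooth solution $e_j$; see \cite[Chapter V]{LSU}. The difference of two solutions satisfies a linear equation $\partial_tz=\Delta(az)$ with smooth $a>0$. The maximum principle then gives $0\leq e_j\leq e_{j+1}\leq E$.

The local H\"older and Schauder estimates \cite[Chapters III--V]{LSU} bound every derivative of $e_j$ outside any given neighborhood of $\partial K\times\{0\}$, uniformly in $t$ and in large $j$. Hence $u=\phi(\lim_je_j)$ solves \eqref{stefan} and satisfies (i) and (ii).

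\subsection{Monotonicity in time}

The boundary data are nondecreasing in time, so comparison gives $e_j(\cdot,t+h)\geq e_j(\cdot,t)$ for $h>0$. Thus $\partial_tu\geq0$. Both $1-u$ and $\partial_tu$ are nonnegative solutions of linear parabolic equations with locally bounded coefficients. If either vanishes at $(x,t)\in D\times(0,\infty)$, then by the strong maximum principle it vanishes on $\{x\}\times(0,t]$. For $1-u$ this contradicts $u(x,0)=0$. For $\partial_tu$ it gives $u(x,t)=0$. This proves (iii).

\end{document}
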